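\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C_0}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Transport}{\textsc{Transport}}
\newcommand{\Advance}{\textsc{Advance}}
\newcommand{\Track}{\textsc{Track}}
\newcommand{\go}{\textsf{go}}
\newcommand{\halt}{\textsf{stop}}

\title{Certified homotopy tracking at polylogarithmic amortized precision}
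\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a certified algorithm, in the Turing model, that follows a regular path
of a linear homotopy of polynomial systems in time $1+\CC$ times a polynomial in
the size of the input, where $\CC$ is the length of the path in the condition
metric. The bound of Beltr\'an and Leykin has a further factor, polynomial in the
logarithm of the largest condition number on the path, and needs a hypothesis on
the direction of the homotopy. We remove both. Amortized over the path, a step
costs as many bit operations as a Newton iteration costs arithmetic operations, up
to polylogarithmic factors, however ill--conditioned the zero becomes. We also
show that the linear dependence on $\CC$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Homotopy methods solve a polynomial system $f$ by deforming into it a system $g$
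with a known zero $\zeta_0$. We consider $n$ homogeneous equations of maximum
degree $d$ in $n+1$ unknowns, and the linear homotopy
\[
f_t=(1-t)g+tf,\qquad 0\le t\le1.
\]
We assume throughout that the path is \emph{regular}: $\zeta_0$ continues to a
nonsingular zero $\zeta_t$ of $f_t$ for all $t\in[0,1]$. A certified tracker has
to approximate $\zeta_1$, and not some other zero of $f$. Its running time depends
on two things:
\begin{enumerate}
\item the number of steps it takes, and
\item the number of digits it carries in each step.
\end{enumerate}
Shub \cite{Shub} bounded the first by $O(1+d^{3/2}\CC)$, where $\CC$ is the length
of the path in the condition metric. Algorithms over $\R$ attaining this bound
are given in \cite{Beltran,DMS}. This paper is about the second.

Let $\mu$ be the condition number and $d_R$ the projective distance (see
Section~\ref{sec:background}), and put $\mumax=\max_t\mu(f_t,\zeta_t)$. We call
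$z$ a \emph{certified zero} for the pair $(f,\zeta)$ if
\begin{equation}\label{eq:cert}
d_R(z,\zeta)\le\frac{u_0}{2d^{3/2}\mu(f,\zeta)},\qquad u_0=0.17586.
\end{equation}
Such a point is an approximate zero in Smale's sense. An \emph{input} consists
of $f$, $g$ and a certified zero $z_0$ for $(g,\zeta_0)$, all with Gaussian
rational coordinates. Let $S$ be the number of nonzero terms of $f$ and $g$, and
let $h$ bound the bit length of the rational numbers in the input. Beltr\'an and
Leykin proved the following.

\begin{theorem}[\cite{BL}]\label{th:BL}
Suppose that $\Real\langle g,f-g\rangle\ge-(1-10^{-3})\|g\|\,\|f-g\|$. Then a
certified zero for $(f,\zeta_1)$ can be computed in $O(1+\sqrt n\,d^{3/2}\CC)$
steps, with bit complexity linear in $\CC$ and polynomial in $n,S,d,h$, in
$\log\mumax$ and in $\log\max(1,\|f-g\|/\min_t\|f_t\|)$.
\end{theorem}

The quantity $\log\mumax$ is not polynomially bounded in the size of the input.
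It can be about as large as $\CC$, and then the algorithm of \cite{BL} takes time
at least about $\CC^2$. This loss looks unavoidable, since just writing down a
certified zero of $f_t$ may take $\log\mu(f_t,\zeta_t)$ bits. We show that it can
be avoided. Put
\[
\sigma=2nSdh,\qquad E=S\min(n,d)+n^3,\qquad
\Lambda=\log_2\sigma+\log_2\log_2(2\mumax).
\]
Up to a factor $\log 2d$, $E$ is the number of arithmetic operations in one Newton
iteration done in the usual way. For dense systems with $N$ coefficients,
$E=O(N\log N+n^3)$.

\begin{theorem}[Main]\label{th:main}
There is a deterministic multitape Turing machine that, on every input with a
regular path, returns a certified zero $z_*\in\Z[\ii]^{n+1}$ for $(f,\zeta_1)$
within
\begin{equation}\label{eq:clean}
(1+\CC)\,\sigma^{O(1)}
\end{equation}
bit operations. More precisely:
\begin{itemize}
\item It takes $O(1+\sqrt d\,\CC)$ homotopy steps.
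\item Its bit complexity is at most
\begin{equation}\label{eq:sharp}
E\,\sqrt d\,\CC\,\Lambda^{O(1)}+\sigma^{O(1)},
\end{equation}
and $\Lambda$ is both $O(\log(\sigma(1+\CC)))$ and $O(n^2\log 2d+\log\sigma)$.
\item The coordinates of $z_*$ have at most $\log_2\mu(f,\zeta_1)+O(\log 2nd)$ bits.
\end{itemize}
\end{theorem}

Thus, up to polylogarithmic factors, a path costs what it would cost if fixed
precision sufficed. Table~\ref{tab} compares this with earlier bounds. The gain
in the number of steps is a by--product of our choice of coordinates; the main
point is the third column. We have not optimized the constants or implemented
the algorithm.

\begin{table}[h]
\caption{Certified tracking in terms of the condition length. Additive terms are
omitted.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
Method&Steps&Bit operations per step&Angle hypothesis\\ \hline
\cite{Shub,Beltran,DMS}&$d^{3/2}\CC$&(exact real arithmetic)&no\\ \hline
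\cite{BL}&$\sqrt n\,d^{3/2}\CC$&$(\sigma\log2\mumax)^{O(1)}$&yes\\ \hline
This paper&$d^{1/2}\CC$&$E\Lambda^{O(1)}$, amortized&no\\ \hline
\end{tabular}
\end{table}

No algorithm can lower the exponent of $\CC$ in Theorem~\ref{th:main}.

\begin{theorem}\label{th:lower}\
\begin{enumerate}
\item For all large $n$ and all $2\le d\le2^n$ there is an input with
$S,h=O(n)$ and $\CC=\Theta(\sqrt{n/d}\;2^n\log d)$ for which every certified zero
for $(f,\zeta_1)$ has $\Omega(\sqrt{d/n}\;\CC)$ bits. This input satisfies the
hypothesis of Theorem~\ref{th:BL}, and the algorithm of \cite{BL} writes
$\Omega(\CC^2/\sqrt n)$ bits on it.
\item Assume the Strong Exponential Time Hypothesis and let $0<\eps<1$. No
deterministic algorithm finds an approximate zero of $f$ associated to $\zeta_1$ in
time $(1+\CC)^{1-\eps}(\sigma\log2\mumax)^{O(1)}$, even for $d=2$.
\end{enumerate}
\end{theorem}

In the first part $n$, $E$ and $\Lambda$ are polylogarithmic in $\CC$, so the main
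term of \eqref{eq:sharp} is attained up to a polylogarithmic factor. The second
part shows that the exponent cannot be lowered either by allowing the factor
of Theorem~\ref{th:BL} back in, or by weakening \eqref{eq:cert} to Smale's notion.

The algorithm does not write down the intermediate zeros, except occasionally.
We show that the next $m$ steps can be computed from the $O(m)$ leading digits of
the current point, of its velocity and of the inverse Jacobian. These digits may
be far too few to tell the zero from its neighbours. They still determine its
\emph{displacement}, with a small error relative to the radius of its Newton
basin. We use this recursively, so that $O(m)$ digits are handled only once every
$m$ steps.

\subsection{Previous works and origin of the ideas}
Homotopy algorithms with rounding errors were analyzed by Malajovich \cite{Ma94},
and by Briquel, Cucker, Pe\~na and Roshchina \cite{BCPR} for the method of
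\cite{BC}. Adaptive precision is standard in practice \cite{BHSW,Timme}.
Certified trackers based on interval arithmetic appear in \cite{vdH,DL,GL}.
Guillemot and Lairez \cite{GL} prove termination in a model with adaptive
precision. Lee bounds the number of iterations of such a tracker \cite{Lee1}, and
the number of attempts in an a posteriori certification \cite{Lee2}. The toric
and rigid homotopies of \cite{Ma19,Lairez} change the metric or the path, and are
analyzed with exact arithmetic. All these trackers keep, at every step, enough
digits to isolate the zero. As far as we know, Theorem~\ref{th:BL} is the best
published bound for the bit complexity in terms of $\CC$.

Our recursion is modelled on the fast Euclidean algorithm of Lehmer, Knuth and
Sch\"onhage \cite{Lehmer,Knuth,Schonhage}, where leading digits determine many
quotients. The estimates in Lemma~\ref{lem:var} are of the kind used in
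\cite{Shub,Beltran}. Rounding to a short integer vector is taken from \cite{BL}.
The scale $d^{-1/2}$ of our charts is the natural one for the Bombieri--Weyl norm;
compare the metric of \cite{Ma19}. Repeated squaring is a classical source of
long approximate zeros, see \cite{CHMP}.

\section{Technical background}\label{sec:background}

\subsection{Polynomial systems and Newton's method}
We refer to \cite[Chapters 12 and 14]{BCSS} for the standard facts in this
section. The $i$-th equation has degree $d_i\ge1$. Systems carry the
Bombieri--Weyl product, for which the monomials $X^\alpha$ of degree $l$ are
orthogonal and have squared norm $\alpha!/l!$. It is unitarily invariant, and a
form $P$ of degree $l$ satisfies $|P(y)|\le\|P\|\|y\|^l$. Vectors have the
Euclidean norm and linear maps the operator norm. The distance $d_R(z,z')$ is the
angle between the complex lines spanned by $z$ and $z'$.

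The projective Newton map is $N_f(z)=z-(Df(z)|_{z^\perp})^{-1}f(z)$. A point $z$
is an \emph{approximate zero} of $f$ associated to $\zeta$ if
$d_R(N_f^j(z),\zeta)\le2^{1-2^j}d_R(z,\zeta)$ for all $j\ge0$. By
\cite[Lemma 6]{Beltran}, inequality \eqref{eq:cert} implies this.

\subsection{The condition number and the condition length}
The condition number is
\[
\mu(f,z)=\|f\|\,\big\|(Df(z)|_{z^\perp})^{-1}\Diag(\sqrt{d_i}\,\|z\|^{d_i-1})\big\|.
\]
It is at least $1$ at a zero. Write $\mu_t=\mu(f_t,\zeta_t)$, let $\omega_t$ be the
speed of $f_t/\|f_t\|$ on the unit sphere, and let $\|\dot\zeta_t\|$ be the speed
of $\zeta_t$ for $d_R$. Then $\|\dot\zeta_t\|\le\mu_t\omega_t$. As in \cite{BL},
\[
\CC=\int_0^1\mu_t\sqrt{\omega_t^2+\|\dot\zeta_t\|^2}\,dt.
\]
This is unchanged by positive rescaling of $f_t$ and by reparametrization.

Let $\hat z$ be a unit vector and $y\in\hat z+\hat z^\perp$ a nonsingular zero of
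$f$. Let $\Pi$ be the orthogonal projection onto $y^\perp$. For $w\in\hat z^\perp$
we have $\|w\|/\|y\|\le\|\Pi w\|\le\|w\|$. Since $Df(y)y=0$, we have
$Df(y)=Df(y)\Pi$, and so
\begin{equation}\label{eq:affine}
\mu(f,y)\le\|f\|\,\big\|(Df(y)|_{\hat z^\perp})^{-1}
\Diag(\sqrt{d_i}\,\|y\|^{d_i-1})\big\|\le\|y\|\,\mu(f,y).
\end{equation}

\subsection{Normalizing the segment}\label{sec:pieces}
Scale $g$ by a power of two to get $g'$ with $1/2\le\|g'\|\le1$. In time
$\sigma^{O(1)}$ we can write $f=\lambda_1g'+\lambda_2u$ with rational $\lambda_1$
and $\lambda_2\ge0$, where $\Real\langle u,g'\rangle=0$ and $1/2\le\|u\|\le1$. (If
$f$ is a real multiple of $g$, take $u=\ii g'$. Regularity then gives
$\lambda_1>0$.) Up to positive rescaling, the segment from $g$ to $f$ is an initial
part of the polygonal line through $g',u,-g'$. So it consists of one or two
\emph{pieces}
\[
F_t=(1-t)p_0+tp_1,\qquad 0\le t\le\beta\le1,
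\]
where $\Real\langle p_0,p_1\rangle=0$ and $1/2\le\|p_0\|,\|p_1\|\le1$. The number
$\beta$ and the coefficients are rational, of bit length $\sigma^{O(1)}$. On a piece,
\begin{equation}\label{eq:piece}
2^{-3/2}\le\|F_t\|\le1,\qquad\omega_t=\|p_0\|\|p_1\|/\|F_t\|^2\ge1/4.
\end{equation}
This is why no hypothesis on the angle will be needed. Until
Section~\ref{sec:examples}, $t$ is the parameter of a piece, and
$\zeta_t,\mu_t,\omega_t$ refer to $F_t$.

\section{A homotopy step in low precision}\label{sec:step}

\subsection{Charts}
Given $z\neq0$, let $\hat z=z/\|z\|$ and let $U:\C^n\to\hat z^\perp$ be a linear
isometry. The \emph{chart at $z$} is
\[
\psi(x)=\hat z+d^{-1/2}Ux,\qquad
H(x,t)=2^{-10}\Diag\big(\sqrt{d/d_i}\big)\,F_t(\psi(x)).
\]
Note that
\begin{equation}\label{eq:dist}
d_R(\psi(x),\psi(x'))\le d^{-1/2}\|x-x'\|,\qquad\|x\|=\sqrt d\,\tan d_R(\psi(x),z).
\end{equation}
We give $\C^n\times\R$ the norm $\max(\|x\|,|t|)$, write $D$ for the derivative in
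$(x,t)$, and put $\Omega=\{\|x\|\le1\}\times[-1,2]$.

Let $I=[t_0,t_1]\subseteq[0,\beta]$ be an interval on which $\zeta_t=\psi(x_t)$ with
$\|x_t\|\le1/2$. For $t\le t'$ in $I$ define
\begin{gather*}
X_t=(x_t,t),\qquad B_t=D_xH(X_t)^{-1},\qquad
v_t=\dot x_t=-B_t\,\partial_tH(X_t),\qquad r_t=\beta-t,\\
\rho_t=\frac1{\|B_t\|},\qquad\nu_t=\max(1,\|v_t\|),\qquad
\tau_t=\frac{\rho_t}{\nu_t},\qquad\ell(t,t')=\int_t^{t'}\frac{ds}{\tau_s}.
\end{gather*}
Up to constants, $\rho_t$ will be the radius of a Newton basin and $\tau_t$ the
step size.

\begin{lemma}\label{lem:chart}
On $\Omega$ we have $\|D_xH\|,\|D^2H\|,\|D^3H\|\le1$ and
$\|H\|,\|\partial_tH\|\le\sqrt d$. On $I$,
\begin{equation}\label{eq:rho}
2^9\mu_t\le\frac1{\rho_t}\le2^{12}\mu_t,\qquad\tau_t\ge\frac{\rho_t^2}{\sqrt d},\qquad
\frac1{\tau_t}\le2^{14}\sqrt d\,\mu_t\sqrt{\omega_t^2+\|\dot\zeta_t\|^2}.
\end{equation}
\end{lemma}
\begin{proof}
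By unitary invariance we may take $\psi(x)=(1,x/\sqrt d)$. Write a form of degree
$l\le d$ as $P=\sum_jX_0^{l-j}P_j(X_1,\dots,X_n)$, so that
$\|P\|^2=\sum_j\binom lj^{-1}\|P_j\|^2$. For $j\ge1$ we have
$\frac dl\binom ljd^{-j}\le1/j!$. By the Cauchy--Schwarz inequality,
\[
\sqrt{d/l}\;|P(\psi(x))-P(\psi(0))|\le\|P\|\,e^{\|x\|^2/2}\qquad(x\in\C^n).
\]
Apply Cauchy's estimate in $j$ unit directions, with radius $1/j$ in each. For a
system $G$, $j\ge1$ and $\|x\|\le1$, the $j$-th derivative of
$\Diag(\sqrt{d/d_i})\,G\circ\psi$ then has norm at most $j^je^2\|G\|$. Now $F_t$ is
affine in $t$, $\|F_t\|\le\sqrt5$ on $[-1,2]$, and $\|p_1-p_0\|\le\sqrt2$. Hence
$2^{10}\|D^3H\|\le27e^2\sqrt5+12e^2\sqrt2<2^{10}$, and the bounds for $D_xH$ and
$D^2H$ are smaller. Those for $H$ and $\partial_tH$ follow from
$\|\psi(x)\|^d\le e^{1/2}$.

Let $y=\psi(x_t)$. Then $1\le\|y\|^d\le e^{1/8}$ and
$D_xH(X_t)=2^{-10}\Diag(d_i^{-1/2})DF_t(y)U$. By \eqref{eq:affine},
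$2^{-10}\|F_t\|\|B_t\|/\mu_t$ lies in $[e^{-1/8},e^{1/8}]$. With \eqref{eq:piece}
this gives the first claim in \eqref{eq:rho}. The second holds because
$\nu_t\le\sqrt d/\rho_t$. The third follows from $\omega_t\ge1/4$ and
$\|\dot\zeta_t\|=\|\Pi Uv_t\|/(\sqrt d\,\|y\|)\ge\|v_t\|/(2\sqrt d)$.
\end{proof}

\subsection{Local estimates}

\begin{lemma}\label{lem:var}
Let $t\le t'$ be in $I$, $\theta=t'-t$ and $\ell=\ell(t,t')$.
\begin{enumerate}
\item The ratios $\rho_{t'}/\rho_t$ and $\nu_{t'}/\nu_t$ lie in $[e^{-\ell},e^\ell]$,
and $\tau_{t'}/\tau_t$ lies in $[e^{-2\ell},e^{2\ell}]$. Moreover
$\theta\le e^{2\ell}\tau_t$ and
$\|X_{t'}-X_t\|\le(e^\ell-1)\min(\rho_t,\rho_{t'})$.
\item If $\theta\le\tau_t/15$, then $\theta/(2\tau_t)\le\ell\le1/13$ and
$\|x_{t'}-x_t\|\le\rho_{t'}/12$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|\dot X\|=\nu$. Differentiating $B\,D_xH=\mathrm{Id}$ and $DH\,\dot X=0$
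gives $\|\dot B\|\le\|B\|^2\nu=\|B\|/\tau$ and $\|\dot v\|\le\|B\|\nu^2=\nu/\tau$. So
$\log\rho$ and $\log\nu$ are $1$-Lipschitz with respect to $\ell$. Integrating
$dt=\tau\,d\ell$ and $\nu\,dt=\rho\,d\ell$ completes the proof of (1). It also
follows that $\tau$ is $2$-Lipschitz in $t$. Under the hypothesis of (2), $\tau$
thus stays between $13\tau_t/15$ and $17\tau_t/15$, which bounds $\ell$. Finally
$e^{1/13}-1<1/12$.
\end{proof}

\begin{lemma}\label{lem:newton}
Let $t\in I$ and $\|x-x_t\|\le\rho_t/4$. Then $\|B_tD_xH(x,t)-\mathrm{Id}\|\le1/4$
and $\|D_xH(x,t)^{-1}\|\le4/(3\rho_t)$. If Newton's method for $H(\cdot,t)$ is
started at $x$, and each iteration is computed with error at most $\eta\rho_t$,
where $\eta\le1/12$, then the $j$-th iterate is within
$\max(4^{-2^j},3\eta)\rho_t$ of $x_t$.
\end{lemma}
\begin{proof}
The first two claims follow from $\|D^2H\|\le1$. If $\eps_j\rho_t$ is the $j$-th
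error and $\eps_j\le1/4$, Taylor's formula gives
$\eps_{j+1}\le\frac23\eps_j^2+\eta\le\max(\eps_j^2,3\eta)$.
\end{proof}

\subsection{Sketches and their transport}
We store a vector or matrix in floating point, as an array of Gaussian integers
(the mantissa) times one power of two. Every precision $k$ used below is at most
$\sigma^{O(1)}+O(\log\mumax)$, so $\log k=O(\Lambda)$. By \eqref{eq:rho}, exponents
have $O(\Lambda)$ bits.

\begin{definition}
A \emph{$k$-sketch} at $t\in I$ is a tuple $(\tilde X,\tilde B,\tilde v,\tilde r)$,
with mantissas of $O(k+\log2n)$ bits, such that
\begin{gather*}
\|\tilde X-X_t\|\le2^{-k},\qquad\|\tilde B-B_t\|\le2^{-k}/\rho_t,\\
\|\tilde v-v_t\|\le2^{-k}\nu_t,\qquad|\tilde r-r_t|\le2^{-k}\max(r_t,\tau_t).
\end{gather*}
\end{definition}

The error $2^{-k}$ in the position may be much larger than $\rho_t$. Our main
technical tool says that a sketch can be moved along the path all the same.

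\begin{theorem}\label{th:transport}
There are an absolute integer constant $a\ge10$ and an algorithm
$\Transport(k,\Sigma,\theta,\xi_0)$ with the following property. Let $k\ge10$, and
let $t\le t'$ in $I$ satisfy $\ell(t,t')\le k$. Suppose that $\Sigma$ is an
$ak$-sketch at $t$, that $\theta=t'-t$, and that
\[
\|\xi_0-(x_{t'}-x_t)\|\le\rho_{t'}/4,
\]
where $\theta$ and $\xi_0$ have mantissas of $O(k+\log2n)$ bits. Then the algorithm
returns a $k$-sketch at $t'$ and a vector $\xi$ with
$\|\xi-(x_{t'}-x_t)\|\le2^{-k}\rho_{t'}$. It uses $Ek\Lambda^{O(1)}$ bit operations.
\end{theorem}

The proof is given in Section~\ref{sec:prooftransport}.

\section{A recursive description of the homotopy method}

The following procedure takes up to $m$ steps. It returns the elapsed time, the
displacement, and a flag telling whether the end of the piece is near.

\begin{algorithm}
$(\theta,\xi,\mathit{flag})=\Advance(m,\Sigma)$.

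\noindent\textbf{Require:} $m$ is a power of $a$, and
$\Sigma=(\tilde X,\tilde B,\tilde v,\tilde r)$ is an $am$-sketch at some
$t\in I=[t_0,t_1]$ such that
\begin{equation}\label{eq:room}
t_1=\beta\qquad\text{or}\qquad\ell(t,t_1)>m/13.
\end{equation}
\begin{enumerate}
\item If $m=1$, use $\tilde B$ and $\tilde v$ to find a power of two
$\theta\in[\tau_t/128,\tau_t/32]$. Return $(\theta,0,\go)$ if $\tilde r\ge2\theta$,
and $(0,0,\halt)$ otherwise.
\item Set $\theta\leftarrow0$ and $(\Sigma',\xi)\leftarrow\Transport(m,\Sigma,0,0)$.
\item Repeat the following $a$ times, leaving the loop after any round in which
$\mathit{flag}=\halt$:
\begin{enumerate}
\item $(\theta',\xi',\mathit{flag})\leftarrow\Advance(m/a,\Sigma')$;
\item $\theta\leftarrow\theta+\theta'$;
\item $(\Sigma',\xi)\leftarrow\Transport(m,\Sigma,\theta,\xi+\xi')$.
\end{enumerate}
\item Return $(\theta,\xi,\mathit{flag})$.
\end{enumerate}
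\end{algorithm}

A \emph{homotopy step} is a call with $m=1$ that returns \go. Every transport
starts from the original sketch $\Sigma$, so losses of precision do not accumulate.

\begin{proposition}\label{prop:advance}
Let $j\le m$ be the number of homotopy steps taken by $\Advance(m,\Sigma)$, and let
$t'=t+\theta$. Then $t'\in I$ and
\[
j/256\le\ell(t,t')\le j/13,\qquad\|\xi-(x_{t'}-x_t)\|\le\rho_{t'}/10.
\]
If the flag is \go, then $j=m$. If it is \halt, then $t_1=\beta$ and
$r_{t'}\le\tau_{t'}/15$.
\end{proposition}
\begin{proof}
Let $m=1$, so that $|\tilde r-r_t|\le2^{-10}\max(r_t,\tau_t)$. If
$\tilde r\ge2\theta$, then $r_t\ge\theta$, and we put $t^+=t+\theta$. Otherwise
$r_t\le\tau_t/15$, and we put $t^+=\beta$. In both cases $t^+\le\beta$ and
$t^+-t\le\tau_t/15$. If $t^+>t_1$, then $t_1<\beta$ and
Lemma~\ref{lem:var}(2) gives $\ell(t,t_1)\le1/13$, contrary to \eqref{eq:room}. So
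$t^+\in I$, and the claims follow from Lemma~\ref{lem:var}(2).

Let $m\ge a$. We claim that at the start of round $i$, the time $s=t+\theta$ lies in
$I$, that $\ell(t,s)\le(i-1)m/(13a)$, that $\Sigma'$ is an $m$-sketch at $s$, and
that $\xi$ is within $2^{-m}\rho_s$ of $x_s-x_t$. This holds for $i=1$. Given it
for some $i\le a$, condition \eqref{eq:room} holds for $s$ and $m/a$. By induction
on $m$, the recursive call reaches a time $s'\in I$ with $\ell(s,s')\le m/(13a)$, and
\[
\|\xi+\xi'-(x_{s'}-x_t)\|\le2^{-m}\rho_s+\rho_{s'}/10
\le(2^{-m}e^{m/13}+1/10)\rho_{s'}\le\rho_{s'}/5.
\]
So $\xi+\xi'$, rounded to $O(m+\log2n)$ bits, is a valid input for \Transport. So is
$\theta$: it is a sum of at most $m$ powers of two, each within a factor $2^{O(m)}$
of $\tau_t$. Theorem~\ref{th:transport} now gives the claim at the end of the round.
The proposition follows because $\ell$ is additive and $2^{-m}\le1/10$.
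\end{proof}

\section{Computational considerations}\label{sec:comp}

We use fast integer multiplication. Data are rearranged on the tapes by merge
sorting, at the cost of a factor $O(\Lambda)$.

\subsection{Linear algebra}\label{sec:linalg}
If $\|A\|,\|A^{-1}\|\le2^k$, then $A^{-1}$ can be computed with error $2^{-k}$ in
$n^3k\Lambda^{O(1)}$ bit operations. It suffices to run a backward stable method
with $O(k+\log2n)$ digits, for example the Cholesky factorization of $A^*A$
\cite[Chapter 10]{Higham}.

The operator norm of $B$ can be computed within one percent in $n^3\Lambda^{O(1)}$
bit operations. Round the mantissa to $O(\log2n)$ bits, square $B^*B$ repeatedly,
and use $\|B\|^{2j}\le\operatorname{tr}(B^*B)^j\le n\|B\|^{2j}$ with $j=O(\log2n)$.
This implements line (1) of \Advance.

\subsection{Evaluating the system}\label{sec:tables}
For each power of two $k$, up to the largest precision needed so far, we keep a
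table of $k$-bit floating point approximations of $\beta$, of the numbers
$\sqrt{d_i}$ and of each coefficient of $p_0$ and $p_1$. We keep similar tables for
the data $\hat z,U$ of the current chart. For $U$ we take the columns other than
the $j$-th of the reflection $\mathrm{Id}-2ww^*/\|w\|^2$, where $|\hat z_j|$ is
maximal and $w=\hat z+(\hat z_j/|\hat z_j|)e_j$. The tables are stored in order of
increasing $k$, so reading those of precision $k$ takes time $Ek\Lambda^{O(1)}$. The
cost of building them is counted in Section~\ref{sec:complexity}.

\begin{lemma}\label{lem:eval}
The values of $H$ and $DH$ at a point of $\Omega$ can be computed with error $2^{-k}$
in $Ek\Lambda^{O(1)}$ bit operations, from the first $k+O(\log\sigma)$ binary places
of the point.
\end{lemma}
\begin{proof}
Compute $y=\psi(x)$ to $k+O(\log\sigma)$ places; then $\|y\|^d\le2$. Evaluate $p_0$,
$p_1$ and their first derivatives at $y$ term by term, in floating point with that
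many digits. A monomial involves at most $\min(n+1,d)$ variables. With prefix and
suffix products, it and all its partial derivatives cost $O(\min(n,d)\log2d)$
multiplications. For a form $P$ of degree at most $d$, the absolute values of the
terms of $P(y)$ add up to at most $2\|P\|$, and $\|\partial_jP\|\le d\|P\|$. Hence
the total error is $\sigma^{O(1)}$ times the unit roundoff. Multiplying by $U$ takes
$O(n^3)$ more operations.
\end{proof}

\subsection{Work in full precision}
A \emph{checkpoint} is a triple $(t,z,b)$ with $z\in\Z[\ii]^{n+1}$ and $b\in\Z$ such
that
\begin{equation}\label{eq:check}
d_R(z,\zeta_t)\le\frac{2^{-15}}{d^{3/2}\mu_t},\qquad2^9\mu_t\le2^b\le2^{14}\mu_t,
\qquad\|z\|=O(\sqrt n\,d^{3/2}\mu_t).
\end{equation}
These conditions do not refer to a chart, and they imply \eqref{eq:cert}.

\begin{lemma}\label{lem:full}
Let $t\in I$. Suppose we are given $x$ with $\|x-x_t\|\le\rho_t/4$ and an integer
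$k\ge\log_2(1/\rho_t)$. In $Ek\Lambda^{O(1)}$ bit operations we can compute a point
within $2^{-k}\rho_t$ of $x_t$, a $k$-sketch at $t$, and a checkpoint at $t$. Only
$O(k+\log\sigma)$ binary places of $t$ are read.
\end{lemma}
\begin{proof}
By \eqref{eq:rho}, $\|B_t\|$, $\nu_t$ and $1/\tau_t$ are at most $2^{2k}\sqrt d$. So
Lemmas~\ref{lem:newton} and~\ref{lem:eval}, with $O(k+\log\sigma)$ digits and
$O(\Lambda)$ iterations, give $x_t$, and then $B_t$, $v_t$ and $r_t$, with absolute
error $2^{-k-10}\tau_t/d$. Rounding them gives the sketch.

From the approximation of $B_t$ find $b$ with $1/\rho_t\le2^b\le4/\rho_t$. By
\eqref{eq:rho}, it satisfies \eqref{eq:check}. By \eqref{eq:dist}, the refined point
$x$ has $d_R(\psi(x),\zeta_t)\le2^{-16}d^{-3/2}/\mu_t$. Let $2^s$ be the least power
of two above $2^{b+10}\sqrt n\,d^{3/2}$. Let $z$ be a Gaussian integer vector whose
real and imaginary parts are within $1$ of those of $2^s\psi(x)$. Then
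$d_R(z,\psi(x))\le4\sqrt n\,2^{-s}\le2^{-17}d^{-3/2}/\mu_t$.
\end{proof}

\section{The main algorithm}

\begin{algorithm}
$z_*=\Track(f,g,z_0)$.
\begin{enumerate}
\item Split the segment into pieces as in Section~\ref{sec:pieces}.
\item Compute $N_g^4(z_0)$ exactly. In the chart at this point, apply
Lemma~\ref{lem:full} with $x=0$ to get a checkpoint $(0,z,b)$.
\item For each piece in turn, set $t\leftarrow0$ and repeat the following
\emph{block} until the flag is \halt:
\begin{enumerate}
\item Set up the chart at $z$. Let $m$ be the largest power of $a$ with $m\le b$.
\item Apply Lemma~\ref{lem:full}, starting from $0$, to get a point $x$ within
$2^{-am}\rho_t$ of $x_t$ and an $am$-sketch $\Sigma$ at $t$.
\item $(\theta,\xi,\mathit{flag})\leftarrow\Advance(m,\Sigma)$.
\item Set $t\leftarrow t+\theta$ if the flag is \go, and $t\leftarrow\beta$ otherwise.
\item Apply Lemma~\ref{lem:full}, starting from $x+\xi$, to get a new checkpoint
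$(t,z,b)$.
\end{enumerate}
\item Return $z$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:start}
Line $(2)$ produces a checkpoint in time $\sigma^{O(1)}$, and
$\log\mu(g,\zeta_0)\le\sigma^{O(1)}$.
\end{lemma}
\begin{proof}
The point $z=N_g^4(z_0)$ has bit length $\sigma^{O(1)}$, and
$d_R(z,\zeta_0)\le2^{-18}d^{-3/2}/\mu_0$ by \eqref{eq:cert}. In the chart at $z$,
\eqref{eq:dist} and \eqref{eq:rho} give $\|x_0\|\le\rho_0/4$. By
Lemma~\ref{lem:newton},
\[
1/\rho_0\le\tfrac54\|D_xH(0,0)^{-1}\|\le2^{12}\mu(g,z).
\]
Cramer's rule for the rational matrix $\binom{Dg(z)}{z^*}$ bounds $\log\mu(g,z)$ by
$\sigma^{O(1)}$. So Lemma~\ref{lem:full} applies with $k=\sigma^{O(1)}$.
\end{proof}

\begin{lemma}\label{lem:block}
A block that starts from a checkpoint $(t,z,b)$ ends at a checkpoint, and
Lemma~\ref{lem:full} can be used in it with $k=O(b)$. If it takes $j$ homotopy steps,
then it covers a part of the path of condition length at least $2^{-22}j/\sqrt d$,
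and $\log_2\mu_s\le\log_2\mu_t+3+(j+1)/9$ on that part.
\end{lemma}
\begin{proof}
By \eqref{eq:dist}, \eqref{eq:rho} and \eqref{eq:check}, in the chart at $z$ we have
\[
\|x_t\|\le2^{-14}/\mu_t\le\rho_t/4,\qquad2^{-b-3}\le\rho_t\le2^{5-b},\qquad b\ge9.
\]
This justifies line (3b). Let $I=[t,t_1]$ be the largest interval in $[t,\beta]$,
starting at $t$, on which $\|x_s\|\le1/2$. If $t_1<\beta$, then
Lemma~\ref{lem:var}(1) gives $1/2=\|x_{t_1}\|\le\rho_te^{\ell(t,t_1)}$. On the other
hand $e^{1/13}<2^{1/9}$, so $\rho_te^{m/13}\le2^{5-8b/9}\le1/8$. Hence
\eqref{eq:room} holds and Proposition~\ref{prop:advance} applies.

Let $t'=t+\theta$. Then
\[
\|x+\xi-x_{t'}\|\le(2^{-am}e^{m/13}+1/10)\rho_{t'}\le0.11\rho_{t'}.
\]
If the flag is \halt, Lemma~\ref{lem:var}(2) applies to $[t',\beta]$, and
$\|x+\xi-x_\beta\|\le(0.11e^{1/13}+1/12)\rho_\beta<\rho_\beta/4$. In both cases the
block has $\ell$-length at most $(j+1)/13$. So $\log_2(1/\rho_s)$ grows by at most
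$(j+1)/9$ in it, and stays below $2b$. This justifies line (3e). The last two claims
follow from \eqref{eq:rho} and $\ell(t,t')\ge j/256$.
\end{proof}

\section{Complexity analysis}\label{sec:complexity}

Let $K$ be the total number of homotopy steps. By Lemma~\ref{lem:block},
\begin{equation}\label{eq:K}
K\le2^{22}\sqrt d\,\CC.
\end{equation}
Every block but the last of each piece takes at least one step. So \Track{}
terminates, and Lemmas~\ref{lem:start} and~\ref{lem:block} give
\begin{equation}\label{eq:mumax}
\log_2\mumax\le\sigma^{O(1)}+O(K).
\end{equation}

\subsection{Bit complexity of \Advance}
A call with $m=1$ costs $n^3\Lambda^{O(1)}$. A call with $m>1$ makes at most $a$
recursive calls and $a+1$ calls of \Transport, and its own work is
$Em\Lambda^{O(1)}$. The local data are kept on a stack. Each of the $O(\Lambda)$ levels
of the recursion therefore costs $Em\Lambda^{O(1)}$, and so does
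$\Advance(m,\Sigma)$ as a whole.

\subsection{Bit complexity of \Track}\label{sec:total}
The time $t$ may keep many digits after the path has left an ill--conditioned
region. We store it on a tape of its own, most significant digit first. A block
reads only its first $O(b+\log\sigma)$ digits. By \eqref{eq:rho} and
Lemma~\ref{lem:var}, $\theta$ is a multiple of $2^{-O(b+\log\sigma)}$, so adding it
changes only that many leading digits.

The tables of a chart cost $n^2b\Lambda^{O(1)}$. With Lemma~\ref{lem:full}, a block
therefore costs $Eb\Lambda^{O(1)}$. If it ends with \go, it takes $m>b/a$ steps. So
these blocks cost $EK\Lambda^{O(1)}$ together. At most two blocks end with \halt, and
they have $b\le\log_2\mumax+14$. The tables of a piece are built once, at a total
cost of $(S+n)(\sigma^{O(1)}+\log\mumax)\Lambda^{O(1)}$. By \eqref{eq:mumax}, the
running time is at most
\begin{equation}\label{eq:total}
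(EK+\sigma^{O(1)})\,\Lambda^{O(1)}.
\end{equation}

\subsection{An a priori bound for $\Lambda$}
We use the following result of Basu and Roy \cite[Theorem 1]{BR}. If
$Q\in\Z[Y_1,\dots,Y_N]$ has degree at most $D\ge2$ and coefficients of at most $L$
bits, then every bounded connected component of its real zero set lies in the ball
of radius $2^{LD^{O(N)}}$ about the origin.

\begin{lemma}\label{lem:gap}
For a regular path, $\Lambda=O(n^2\log2d+\log\sigma)$.
\end{lemma}
\begin{proof}
Consider the real algebraic set of all $(t,s,z,Y)$ with $t,s\in\R$, $z\in\C^{n+1}$ and
$Y\in\C^{(n+1)\times(n+1)}$ such that
\[
s^2=t(1-t),\qquad\|z\|^2=1,\qquad f_t(z)=0,\qquad Y\binom{Df_t(z)}{z^*}=\mathrm{Id}.
\]
Here $f_t$ is the original segment. The points at which $z$ represents $\zeta_t$ form a
compact connected subset. It is also open, by the implicit function theorem, so it
is a bounded component. Clearing denominators and summing squares gives one equation
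with $N=O(n^2)$, $D=2d+2$ and $L=\sigma^{O(1)}$. On our component,
$\mu(f_t,\zeta_t)\le\sqrt d\,\|f_t\|\|Y\|$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

By Lemmas~\ref{lem:start} and~\ref{lem:block}, \Track{} ends at a checkpoint for
$(f,\zeta_1)$. So its output is a certified zero, of the stated size by
\eqref{eq:check}. The number of steps is bounded by \eqref{eq:K}, plus one final move
in each piece. The two bounds on $\Lambda$ come from \eqref{eq:K} and \eqref{eq:mumax},
and from Lemma~\ref{lem:gap}. The latter gives $\Lambda\le\sigma^{O(1)}$. Hence
\eqref{eq:total} and \eqref{eq:K} imply first \eqref{eq:sharp} and then
\eqref{eq:clean}.\qed

\section{Examples: proof of Theorem \ref{th:lower}}\label{sec:examples}

In this section $t\in[0,1]$ is again the parameter of $f_t$.

\subsection{A path with long certified zeros}
Let $f_t$ consist of the forms
\[
X_1-\frac{X_0}{4d},\qquad X_0X_j-X_{j-1}^2\quad(2\le j\le n-1),\qquad
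X_0^{d-2}\big(dX_n^2-X_0X_{n-1}-(1-t)X_0^2\big).
\]
Put $x_j=(4d)^{-2^{j-1}}$, $\eta=x_{n-1}$, $s=\eta+1-t$ and $y_t=\sqrt{s/d}$. We follow
$\zeta_t=(1,x_1,\dots,x_{n-1},y_t)$. Let $T=\log_2(1/\eta)=2^{n-2}\log_2(4d)$.

We have $\|f_t\|=\Theta(\sqrt n)$ and $\|\zeta_t\|^d=\Theta(1)$. The Jacobian with
respect to $X_1,\dots,X_n$ is lower bidiagonal. Its diagonal is
$(1,\dots,1,2\sqrt{ds})$ and its subdiagonal is $(-2x_1,\dots,-2x_{n-2},-1)$, with
$2x_j\le1/4$. By \eqref{eq:affine}, $\mu_t=\Theta(\sqrt{n/s})$. Also
$\omega_t=O(1/\sqrt n)$ and $\|\dot\zeta_t\|=\Theta(1/\sqrt{ds})$. Since $d\le2^n$,
integration gives $\CC=\Theta(\sqrt{n/d}\;T)$, and the part where $s\le\sqrt\eta$
contributes a constant fraction of this. As $\mu_0=O(\sqrt n)$, a starting point with
$O(\log2nd)$ bits per coordinate suffices. The angle hypothesis holds for large $n$,
because $\langle g,f-g\rangle=-1$ and $\|f-g\|=1$.

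A certified zero $(Z_0,\dots,Z_n)$ for $(f_t,\zeta_t)$ is within $O(y_t/\sqrt n)$ of
$\zeta_t$. For large $n$ this gives $0<|Z_n/Z_0|\le2y_t$. So if $s\le\sqrt\eta$, and in
particular at $t=1$, it has $\Omega(T)=\Omega(\sqrt{d/n}\;\CC)$ bits. Finally, it is
shown in \cite[Section 4]{BL} that each step of the algorithm there covers condition
length $O(d^{-3/2})$ and ends with a certified zero. Thus $\Omega(\CC)$ of its steps
write $\Omega(T)$ bits each. This proves part (1).

\subsection{A path that decides satisfiability}
The Strong Exponential Time Hypothesis \cite{IP} states that for every $\eps>0$ there
is a $\kappa$ such that satisfiability of $\kappa$-CNF formulas in $m$ variables cannot
be decided in deterministic time $O(2^{(1-\eps)m})$. Fix $\kappa$ and such a formula,
without repeated clauses. We write $\poly$ for any bound $m^{O(1)}$. In this subsection
constants may depend on $\kappa$.

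\emph{A winding number.} Let $q_1,\dots,q_r$ be the first $r$ primes, with $r$ minimal
such that $\sum_j\lfloor\log_2q_j\rfloor\ge m$. Then $r=o(m)$, $q_r\le\poly$, and
$M=\prod_jq_j\le2^{m+r}q_r=2^{m+o(m)}$. To $c\in\Z/M\Z$ we attach a truth assignment by
reading at most $\lfloor\log_2q_j\rfloor$ of the variables from the low binary digits of
$c\bmod q_j$, for each $j$. By the Chinese remainder theorem every assignment occurs. Let
$W\in[0,M]$ be the number of $c$ that give a satisfying assignment.

The indicator that a given literal is false depends only on one residue $c\bmod q_j$.
Its discrete Fourier expansion is a polynomial in $w=e^{2\pi\ii c/M}$ with at most $q_j$
terms and coefficients of modulus at most $1$. Multiply these within each clause and sum
over the clauses. Then reduce the exponents modulo $M$, round the coefficients, and take
the real part on the unit circle. In polynomial time we obtain a Laurent polynomial $V$,
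real on the circle, with exponents in $(-M,M)$, such that $V(e^{2\pi\ii c/M})$ is within
$1/4$ of the number of clauses violated by $c$. It has $\poly$ terms, whose coefficients
are Gaussian rationals of $O(\log m)$ bits. Define $P$ by
\[
P(e^{\ii\vartheta})=\big(V(e^{\ii\vartheta})-\tfrac12\big)\frac{1+\cos M\vartheta}2
+\frac{1-\cos M\vartheta}2+\ii\sin M\vartheta.
\]
This is a Laurent polynomial of the same kind, with exponents in $(-2M,2M)$. Its value is
real only when $M\vartheta\in\pi\Z$. It equals $1$ at the odd multiples of $\pi$. At
$M\vartheta=2\pi c$ it is at most $-1/4$ if $c$ is satisfying, and at least $1/4$
otherwise. As a function of $M\vartheta$ it is $\poly$-Lipschitz. Hence
$1/\poly\le|P|\le\poly$ on the circle. Every crossing of the negative real axis is
upwards, so the winding number of $P$ is $-W$.

\emph{A triangular system.} Choose $L$ with $8M\le2^L<16M$. We introduce the following
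unknowns in order, each with one equation of degree at most two.
\begin{itemize}
\item $(1-\ii t)w_0=1+\ii t$ and $(1+\ii t)w_0'=1-\ii t$.
\item $w_l=w_{l-1}^2$ and $w_l'=(w_{l-1}')^2$, for $1\le l<L$.
\item Each nonconstant monomial of $P(w_0^4)$ is a product of distinct $w_l$ or of distinct
$w_l'$. We compute it by a chain of unknowns for the partial products.
\item $y_0=P(w_0^4)$, written as a linear equation in the previous unknowns.
\item $y_l^2=y_{l-1}$, for $1\le l\le L$.
\end{itemize}
Call the unknowns $Y_1,\dots,Y_n$ and the equations $Q_1,\dots,Q_n$. They are affine in $t$,
and $n\le\poly$. Start at $t=0$ with principal square roots. As $t$ runs over $[0,1]$, the
point $w_0^4$ goes once round the circle, so
\[
y_L(1)=e^{-2\pi\ii W/2^L}y_L(0).
\]
Thus $y_L(1)=y_L(0)$ if the formula is unsatisfiable, and
$|y_L(1)-y_L(0)|\ge2^{-O(m)}$ otherwise. All $|y_l|$ lie between $1/\poly$ and $\poly$, and
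the other unknowns have modulus one. The Jacobian $D_YQ$ is triangular and invertible.

Give $w_l$ and $w_l'$ the weight $2^{\lceil l/2\rceil}$, and all other unknowns the weight
$2^{\lceil L/2\rceil}$. Let $\lambda_j$ be the weight of $Y_j$. We claim that
\begin{equation}\label{eq:sens}
|(D_YQ^{-1})_{ij}|\le\poly\cdot(\lambda_i/\lambda_j)^2.
\end{equation}
This entry is the first order response of $Y_i$ to a unit perturbation of $Q_j$. A relative
change doubles in a squaring, adds in a product, and halves in a square root. So perturbing
the equation of $w_l$ changes $w_{l'}$ by $O(2^{l'-l})$ for $l'\ge l$, and changes the partial
products and the $y$'s by $\poly\cdot2^{L-l}$. The same holds for $w_l'$. Perturbing any other
equation changes only unknowns of the top weight, and by at most $\poly$. This proves
\eqref{eq:sens}.

\emph{Scaling.} Let the $j$-th equation of $f_t$ be
$\lambda_j^{-2}Q_j(\lambda_1X_1,\dots,\lambda_nX_n)$, homogenized to degree two. Since $Q_j$
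involves only unknowns of weight at most $\lambda_j$, we have $\|f_t\|\le\poly$. Also
$\zeta_t=(1,Y_1/\lambda_1,\dots,Y_n/\lambda_n)$ has norm at most $\poly$. The inverse of the
affine Jacobian has entries $\lambda_i^{-1}(D_YQ^{-1})_{ij}\lambda_j^2$, which are at most
$\poly\cdot\lambda_i$ by \eqref{eq:sens}. So \eqref{eq:affine} gives
$\mumax\le\poly\cdot2^{L/2}$. Since $\|\dot\zeta_t\|\le\mu_t\omega_t$ and
$\int\omega_t\,dt\le\pi$,
\[
\CC\le\sqrt2\,\pi\mumax^2\le2^{m+o(m)}.
\]
A certified $z_0$ with $O(m)$ bits per coordinate can be computed in polynomial time. Hence
$\sigma\le\poly$, and $\log\mumax=O(m)$.

An algorithm as in part (2) would return an approximate zero associated to $\zeta_1$ in time
$2^{(1-\eps)m+o(m)}$. From it, $O(\log m)$ exact Newton iterations give $y_L(1)$ accurately
enough to decide whether $W=0$. Carry them out on integer vectors, with division--free
determinants. Each multiplies the bit length by $\poly$, and takes time $\poly$ times a
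quasi--linear function of that length. The total time is still $2^{(1-\eps)m+o(m)}$. As
$\kappa$ was arbitrary, this contradicts the hypothesis.\qed

\section{Proof of Theorem \ref{th:transport}}\label{sec:prooftransport}

Write $X,B,v,r,\rho,\nu,\tau$ for the values at $t$, and use primes for the values at $t'$. Put
$\eps=2^{-ak}$. The symbol $\Gamma$ stands for any quantity bounded by $2^{ck}$, where $c$ is
an absolute constant \emph{independent of $a$}. We choose $a$ at the end. All arithmetic is
done with mantissas of $O(ak+\log2n)$ bits.

By Lemma~\ref{lem:var}(1), the ratios $\rho'/\rho$, $\nu'/\nu$, $\tau'/\tau$ and their inverses
are at most $\Gamma$, and $\theta\le\Gamma\tau$. Let $\xi^*=x_{t'}-x_t$. Consider a floating
point vector $\xi$ with $\|\xi-\xi^*\|\le\rho'/4$, and put $\delta=(\xi,\theta)$. By the same
lemma,
\begin{equation}\label{eq:delta}
\|\delta\|\le\Gamma\rho.
\end{equation}

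\emph{Step 1: Taylor remainders to relative accuracy.} Define
\begin{align*}
R(X,\delta)&=H(X+\delta)-H(X)-DH(X)\delta
=\int_0^1(1-s)\,D^2H(X+s\delta)(\delta,\delta)\,ds,\\
\Delta(X,\delta)&=DH(X+\delta)-DH(X)=\int_0^1D^2H(X+s\delta)(\delta,\cdot)\,ds.
\end{align*}
Then $\|R\|\le\|\delta\|^2$ and $\|\Delta\|\le\|\delta\|$. We claim that, knowing only
$\tilde X$ and $\delta$, we can compute $R$ with error $6\eps\|\delta\|^2$ and $\Delta$ with
error $6\eps\|\delta\|$, in $Ek\Lambda^{O(1)}$ bit operations.

We may assume $\delta\ne0$. Choose a power of two $\lambda\ge1$ with
$\|\lambda\delta\|\ge\eps$, such that $\lambda=1$ or $\|\lambda\delta\|\le4\eps$. For
$0\le s\le1$, the points $X+s\delta$ and $\tilde X+s\lambda\delta$ lie in $\Omega$ and are within
$5\eps$ of each other. Since $\|D^3H\|\le1$, the integral formulas give
\[
\|\lambda^{-2}R(\tilde X,\lambda\delta)-R(X,\delta)\|\le5\eps\|\delta\|^2,\qquad
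\|\lambda^{-1}\Delta(\tilde X,\lambda\delta)-\Delta(X,\delta)\|\le5\eps\|\delta\|.
\]
By Lemma~\ref{lem:eval}, we can compute $R(\tilde X,\lambda\delta)$ and
$\Delta(\tilde X,\lambda\delta)$ from their definitions with absolute error $\eps^3$. This is at
most $\eps\|\lambda\delta\|^2$ and at most $\eps\|\lambda\delta\|$, so the claim follows.

\emph{Step 2: the preconditioned system.} Split $\Delta=(\Delta_x,\Delta_t)$ according to the
variables. We have $H(X)=0$ and $B\,DH(X)=(\mathrm{Id},-v)$. Hence the following identities are
exact:
\begin{align*}
G(\xi)&:=B\,H(X+\delta)=\xi-\theta v+BR,\\
J(\xi)&:=B\,D_xH(X+\delta)=\mathrm{Id}+B\Delta_x,\\
w(\xi)&:=-B\,\partial_tH(X+\delta)=v-B\Delta_t.
\end{align*}
By \eqref{eq:delta},
\[
\theta\nu\le\Gamma\rho,\qquad\|B\|\|\delta\|^2\le\Gamma\rho,\qquad\|B\|\|\delta\|\le\Gamma.
\]
So the terms on the right of the three identities are bounded by $\Gamma\rho$, $\Gamma$ and
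$\Gamma\nu$ respectively. Replace $B$ and $v$ by $\tilde B$ and $\tilde v$, and $R$ and $\Delta$
by the values from Step 1. The same three inequalities show that we obtain $G$, $J$ and $w$ with
errors $\Gamma\eps\rho$, $\Gamma\eps$ and $\Gamma\eps\nu$, rounding included. Moreover
\[
J^{-1}=\mathrm{Id}-D_xH(X+\delta)^{-1}\Delta_x,
\]
so $\|J^{-1}\|\le1+4\|\delta\|/(3\rho')\le\Gamma$ by Lemma~\ref{lem:newton}. Thus the condition
number of $J$ is $2^{O(k)}$, whatever that of $B$ may be. For large $a$,
Section~\ref{sec:linalg} gives $J^{-1}$ with error $\Gamma\eps$.

\emph{Step 3: Newton's method for the displacement.} The Newton iteration for $H(\cdot,t')$ sends
$x_t+\xi$ to $x_t+\xi-J(\xi)^{-1}G(\xi)$. By Step 2 we can compute $\xi-J(\xi)^{-1}G(\xi)$ with
error $\Gamma\eps\rho'$, without knowing $x_t$. Start from $\xi_0$. For large $a$,
Lemma~\ref{lem:newton} shows that all iterates stay within $\rho'/4$ of $\xi^*$. After
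$\lceil\log_2ak\rceil$ iterations we have $\xi$ with
\[
\|\xi-\xi^*\|\le\Gamma\eps\rho'.
\]

\emph{Step 4: the new sketch.} The exact data at $t'$ are
\[
X'=X+(\xi^*,\theta),\qquad B'=J(\xi^*)^{-1}B,\qquad v'=J(\xi^*)^{-1}w(\xi^*),\qquad r'=r-\theta.
\]
The maps $J$ and $w$ are $\rho^{-1}$-Lipschitz in $\xi$, because $\|D^2H\|\le1$. So the values
computed at the final $\xi$ differ from $J(\xi^*)$ and $w(\xi^*)$ by $\Gamma\eps$ and
$\Gamma\eps\nu$. Using them and the sketch $\Sigma$, we obtain $X'$, $B'$ and $v'$ with errors
$\Gamma\eps$, $\Gamma\eps/\rho'$ and $\Gamma\eps\nu'$. The error of $\tilde r-\theta$ is at most
\[
\eps\max(r,\tau)\le\eps(r'+\theta+\tau)\le\Gamma\eps\max(r',\tau').
\]

Only finitely many constants $c$ have occurred, and none depends on $a$. Fix $a\ge10$ so large
that $\Gamma\eps\le2^{-k-1}$ for all of them. Then $\xi$ has the required accuracy, and the data
of Step 4, rounded to $O(k+\log2n)$ bits, form a $k$-sketch at $t'$. We have made $O(\log k)$
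evaluations and matrix operations, each costing $Ek\Lambda^{O(1)}$.\qed

\end{document}
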